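\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Witt modules finite over the Cartan subalgebra]{Simple Witt modules finite over the Cartan subalgebra: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

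\begin{abstract}
Let $W_d$ be the Lie algebra of vector fields on a $d$-dimensional torus, and $\mh$ its Cartan subalgebra. Guo, Liu, Lu and Zhao showed that every simple $W_d$-module finitely generated over $U(\mh)$ is a quotient of a tensor module $P\ot V$, where $P$ is a simple module over the Weyl algebra, finitely generated over $U(\mh)$, and $V$ is a finite dimensional simple $\gl_d$-module. We give a short self-contained proof, based on a dimension count and one commutator identity. It uses neither the weighting functor nor any theorem on weight modules.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

Throughout, $d\ge1$ is an integer and the ground field is $\C$. We write $\Z$ for the integers, $\C^\star$ for the nonzero complex numbers, and $U(\mathfrak g)$ for the enveloping algebra of a Lie algebra $\mathfrak g$.

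The Witt algebra $W_d$ consists of the derivations of $A_d=\C[x_1^{\pm1},\dots,x_d^{\pm1}]$. The action of its Cartan subalgebra $\mh$ singles out two families of simple modules. The first is formed by the weight modules with finite dimensional weight spaces. Mathieu \cite{M} classified them for $d=1$. Billig and Futorny \cite{BF} did so for all $d$, in terms of highest weight type modules and the tensor modules of Shen \cite{Sh} and Larsson \cite{L}.

The second family is formed by the modules finitely generated over $U(\mh)$. Those that are free of rank one were determined by Tan and Zhao \cite{TZ}. In 2017, Guo, Liu, Lu and Zhao \cite[Theorem 5.5]{GLLZ} proved that every simple module in this family is a quotient of a tensor module $\F(P,V)$. Here $P$ is a simple module over the Weyl algebra, finitely generated and torsion-free over $U(\mh)$, and $V$ is a finite dimensional simple $\gl_d$-module.

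Their proof, the only one we know, passes from the second family to the first by Nilsson's weighting functor \cite{N}, and then imports two substantial results. One is the theorem of \cite{BF} that certain quadratic elements of $U(W_d)$, the differentiators, annihilate a weight module with bounded multiplicities; this in turn rests on Mathieu's classification. The other is Eswara Rao's theorem \cite{E} on weight modules with a compatible action of $A_d$.

In this paper we prove the theorem of Guo, Liu, Lu and Zhao without any of these results. The idea is to use cubic relations in place of quadratic ones, because cubic relations exist for reasons of size. Among products of three root vectors with a fixed total weight and exponents up to $m$, there are about $m^{2d}$ to choose from, while the operators they define lie in a space of dimension $O(m^d)$. A commutator identity converts the resulting relations into an ideal of functions on the cube of the torus. This ideal can vanish only where two of the three points coincide, and that is enough to make the cover of the module finitely generated. The same statement on ideals, with one point in place of three, replaces Eswara Rao's theorem. Beyond elementary algebra we need only Hilbert's Nullstellensatz and Dixmier's form of Schur's lemma.

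Several ingredients are not new. The cover, and the idea of bounding it by a recurrence, come from \cite{BF}. From \cite{GLLZ} we keep the plan of treating modules with an action of $A_d$ first, and the argument of Lemma \ref{torsion}. The operators $\tau(u,r)$ of Section 4 appear in \cite{E}, and Lemma \ref{jets} is known (see \cite{E,B}), though we prove it here. The result closest to our Proposition \ref{ideal} is due to Feigin, Kanel-Belov and Khoroshkin \cite[Theorem 4.5]{FKK}: a nonzero submodule of a symmetric power of $W_1$ contains all multiples of some even power of the Vandermonde determinant. The argument by order of vanishing that ends our proof of the proposition occurs there too, and similar arguments give the simplicity of Lie algebras of vector fields \cite{BF2}. Our proposition holds for every $d$. It has a stronger hypothesis, which the dimension count supplies and which makes the proof short.

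Section 2 fixes notation and defines $\F(P,V)$. Section 3 contains the commutator identity and the statement on ideals (Proposition \ref{ideal}). In Section 4 we describe the simple modules with a compatible action of $A_d$ (Theorem \ref{admissible}). In Section 5 we carry out the dimension count and prove the main result (Theorem \ref{main}).

\section{$W_d$-modules from $\gl_d$-modules}

We abbreviate $A=A_d$ and $W=W_d$. Elements of $\C^d$ are columns, $e_1,\dots,e_d$ is the standard basis, and $(u|v)=u^Tv$. Put $\p_i=x_i\frac{\p}{\p x_i}$. For $u\in\C^d$ and $r\in\Z^d$, put
\[
D(u,r)=x^r\sum_{i=1}^du_i\p_i,\qquad W(r)=\{D(u,r)\mid u\in\C^d\}.
\]
Then $W=\bigoplus_rW(r)$ is a free $A$-module on $\p_1,\dots,\p_d$, and
\begin{equation}\label{bracket}
[D(u,r),D(v,s)]=D\big((u|s)v-(v|r)u,\,r+s\big).
\end{equation}
The Cartan subalgebra is $\mh=W(0)$, and $U(\mh)=\C[\p_1,\dots,\p_d]$. The Weyl algebra $\K_d$ is generated by the algebras $A$ and $U(\mh)$, subject to $[\p_i,x^r]=r_ix^r$. For $f\in U(\mh)$ we have, in $U(W)$ and in $\K_d$ respectively,
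\begin{equation}\label{shift}
D(u,r)f(\p)=f(\p-r)D(u,r),\qquad x^rf(\p)=f(\p-r)x^r.
\end{equation}

\begin{definition}
An \emph{admissible module} is a $W$-module $N$ that is also a unital $A$-module, such that $w(fy)=w(f)y+f(wy)$ for all $w\in W$, $f\in A$ and $y\in N$.
\end{definition}

These are the admissible $\widetilde W_d$-modules of \cite{GLLZ}, where $\widetilde W_d=W\ltimes A$. The actions of $A$ and $\mh$ make an admissible module into a $\K_d$-module.

For a $\K_d$-module $P$ and a $\gl_d$-module $V$, the \emph{tensor module} $\F(P,V)$ is the admissible module $P\ot V$ in which $A$ acts on the first factor and
\begin{equation}\label{tensor}
D(u,r)(y\ot v)=x^rD(u,0)y\ot v+x^ry\ot(ru^T)v.
\end{equation}

\section{Large subspaces of tensor powers of $W_d$}

Fix $k\ge1$. We view $A$ as the algebra of regular functions on $X=(\C^\star)^d$, and $A^{\ot k}$ as that on $X^k$. For $f\in A$, let $f_{(i)}\in A^{\ot k}$ be its copy in the $i$-th factor. The space $W^{\ot k}$ is a free $A^{\ot k}$-module with basis
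\[
B=\{\p_{l_1}\ot\dots\ot\p_{l_k}\mid 1\le l_1,\dots,l_k\le d\}.
\]
An element $w\in W$ acts on $W^{\ot k}$ by $w\cdot q=\sum_i\ad_i(w)q$, where $\ad_i(w)$ is the adjoint action on the $i$-th factor. It also acts on $A^{\ot k}$ as the derivation with $w(f_{(i)})=w(f)_{(i)}$, and
\begin{equation}\label{leibniz}
w\cdot(gq)=w(g)q+g(w\cdot q),\qquad g\in A^{\ot k},\ q\in W^{\ot k}.
\end{equation}

The following identity expresses multiplication by a function through the action of $W$. Put $z=x_1$ and $z_i=z_{(i)}$, and let $C_n$ be the space of polynomials of degree at most $n$ in $z_1,\dots,z_k$.

\begin{lemma}\label{identity}
Fix $j\in\{1,\dots,k\}$. Put $\Delta_j=z_j\prod_{i\ne j}(z_i-z_j)^2$, and define $\psi_s\in C_{2k-1}$ by
\[
\Psi=(z_j-t)\prod_{i\ne j}(z_i-t)^2=\sum_{s=0}^{2k-1}t^s\psi_s,
\]
where $t$ is an indeterminate. If $f\in A$, $g\in A^{\ot k}$ and $q=g\,\p_{l_1}\ot\dots\ot\p_{l_k}$, then
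\[
\sum_s(z^sf\p_1)\cdot(\psi_sq)=(1+\delta_{l_j,1})\,f_{(j)}\Delta_j\,q.
\]
\end{lemma}

\begin{proof}
Let $w=f\p_1$. For $h\in A$ we have
\[
[z^sw,h\p_l]=z^s[w,h\p_l]-s\,\delta_{l,1}z^sfh\p_l.
\]
Hence, for a polynomial $\psi$ in $z_1,\dots,z_k$,
\[
\ad_i(z^sw)(\psi q)=z_i^s\psi\,\ad_i(w)q+z_i^sf_{(i)}\Big(z_i\frac{\p\psi}{\p z_i}-s\,\delta_{l_i,1}\psi\Big)q.
\]
Take $\psi=\psi_s$ and sum over $s$:
\[
\sum_s\ad_i(z^sw)(\psi_sq)=\Big[\Psi\,\ad_i(w)q+z_if_{(i)}\Big(\frac{\p\Psi}{\p z_i}-\delta_{l_i,1}\frac{\p\Psi}{\p t}\Big)q\Big]_{t=z_i}.
\]
For $i\ne j$ this is zero, since $(z_i-t)^2$ divides $\Psi$. At $t=z_j$ we have $\Psi=0$ and $z_j\,\p\Psi/\p z_j=-z_j\,\p\Psi/\p t=\Delta_j$. Summing over $i$ gives the formula.
\end{proof}

\begin{definition}
A subspace $S\subseteq W^{\ot k}$ is \emph{large} if for every finite set $F\subset W^{\ot k}$ there is a nonzero $g\in A^{\ot k}$ with $gF\subseteq S$.
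\end{definition}

\begin{proposition}\label{ideal}
Let $\mb$ be a nonzero ideal of $A$, and let $S\subseteq W^{\ot k}$ be a large subspace stable under $\mb W$. Let $p=(p_1,\dots,p_k)\in X^k$, where the $p_i$ are distinct and lie outside the zero set of $\mb$. Then $p$ lies outside the zero set of the ideal
\[
\ma=\{g\in A^{\ot k}\mid gW^{\ot k}\subseteq S\}.
\]
\end{proposition}

\begin{proof}
We first show that $\ma\ne0$. Lemma \ref{identity}, applied to the elements of $C_ngB$, shows that for all $f\in\mb$, $n\ge0$ and $j$,
\[
C_{n+2k-1}\,gB\subseteq S\quad\Longrightarrow\quad C_n\,f_{(j)}\Delta_j\,gB\subseteq S.
\]
Since $S$ is large, some $g\ne0$ satisfies $C_{k(2k-1)}\,gB\subseteq S$. Using the implication for $j=1,\dots,k$ in turn, we obtain
\[
(f_1\ot\dots\ot f_k)\,\Delta_1\cdots\Delta_k\,gB\subseteq S\qquad\text{for all }f_1,\dots,f_k\in\mb.
\]
So $\ma$ contains the nonzero ideal $\mb^{\ot k}\Delta_1\cdots\Delta_k\,g$.

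By \eqref{leibniz}, $\ma$ is stable under the derivations in $\mb W$. Choose a nonzero $h\in\ma$ whose order of vanishing $\nu$ at $p$ is least, and suppose that $\nu>0$. Let $\p_l^{(i)}$ denote $\p_l$ acting on the $i$-th factor of $A^{\ot k}$. For some $j$ and $l$, the function $\p_l^{(j)}h$ has order $\nu-1$ at $p$. By the assumption on $p$, there is $f\in\mb$ with $f(p_i)=\delta_{i,j}$ for all $i$. In
\[
(f\p_l)(h)=\sum_if_{(i)}\,\p_l^{(i)}h\in\ma,
\]
the $j$-th term has order $\nu-1$ and the others have order at least $\nu$. This contradicts the choice of $h$. Thus $h(p)\ne0$.
\end{proof}

\section{Simple admissible modules finitely generated over $U(\mh)$}

\begin{lemma}\label{torsion}
A $\K_d$-module $N$ that is finitely generated over $U(\mh)$ is torsion-free over $U(\mh)$. Its length as a $\K_d$-module is at most its rank over $U(\mh)$.
\end{lemma}

\begin{proof}
The $U(\mh)$-torsion submodule $N'$ is finitely generated, so its annihilator in $U(\mh)$ is nonzero. By \eqref{shift}, $x^rN'=N'$ for all $r\in\Z^d$, and the annihilator is stable under the shifts $f(\p)\mapsto f(\p-r)$. A nonzero element of least degree in the annihilator is then fixed by all shifts, so it is a constant. Hence $N'=0$. The same applies to every $\K_d$-subquotient of $N$. So the nonzero subquotients have positive rank, which bounds the length.
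\end{proof}

Let $\mm\subset A$ be the maximal ideal of the point $\mathbf1=(1,\dots,1)$. The Lie algebra $L=\mm W$ is spanned by the elements $T(u,r)=D(u,r)-D(u,0)$, and those with $u=e_i$ and $r\ne0$ form a basis. By \eqref{bracket},
\begin{equation}\label{T}
\begin{split}
[T(u,r),T(v,s)]={}&T\big((u|s)v-(v|r)u,\,r+s\big)\\
&-(u|s)T(v,s)+(v|r)T(u,r).
\end{split}
\end{equation}
The linear map $L\to\gl_d$, $\sum_jf_j\p_j\mapsto\big((\p_if_j)(\mathbf1)\big)_{i,j}$, is onto, has kernel $\mm^2W$, and sends $T(u,r)$ to $ru^T$. The matrices $ru^T$ also satisfy \eqref{T}, so this map identifies the Lie algebra $L/\mm^2W$ with $\gl_d$.

\begin{lemma}\label{jets}
The ideal $\mm^2W$ annihilates every finite dimensional simple $L$-module $V$.
\end{lemma}

\begin{proof}
The annihilator $S\subseteq L$ of $V$ is stable under $\mm W$. It has finite codimension in $W$, so it is large. By Proposition \ref{ideal} with $k=1$ and $\mb=\mm$, and the Nullstellensatz, $\mm^nW\subseteq S$ for some $n\ge2$.

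Put $y_i=x_i-1$ and $E=\sum_iy_i\frac{\p}{\p x_i}\in L$. Modulo $\mm^nW$, the space $\mm^2W$ is spanned by the fields $y^\alpha\frac{\p}{\p x_l}$, where $y^\alpha$ is a monomial of degree $|\alpha|\ge2$. These are eigenvectors of $\ad E$ with the positive eigenvalues $|\alpha|-1$. So they kill an eigenvector of $E$ in $V$ whose eigenvalue has maximal real part. The vectors killed by the ideal $\mm^2W$ therefore form a nonzero submodule, which must be $V$.
\end{proof}

\begin{theorem}\label{admissible}
Let $N$ be a simple admissible module that is finitely generated over $U(\mh)$. Then $N\cong\F(P,V)$, where $P$ is a simple $\K_d$-module, finitely generated and torsion-free over $U(\mh)$, and $V$ is a finite dimensional simple $\gl_d$-module.
\end{theorem}

\begin{proof}
Consider the operators $\tau(u,r)=x^{-r}D(u,r)-D(u,0)$ on $N$. They commute with $\mh$. They also commute with $A$, since $x^{-r}D(u,r)$ and $D(u,0)$ have the same commutator $(u|s)x^s$ with $x^s$. So they lie in $\End_{\K_d}(N)$. Moreover,
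\begin{align*}
[\tau(u,r),\tau(v,s)]={}&[x^{-r}D(u,r),\,x^{-s}D(v,s)]\\
={}&x^{-r-s}[D(u,r),D(v,s)]\\
&-(u|s)x^{-s}D(v,s)+(v|r)x^{-r}D(u,r),
\end{align*}
so they satisfy \eqref{T}. Thus $T(u,r)\mapsto\tau(u,r)$ is a Lie algebra homomorphism $L\to\End_{\K_d}(N)$.

By Lemma \ref{torsion}, $N$ has finite length over $\K_d$. Choose a simple $\K_d$-submodule $P\subseteq N$; it is finitely generated and torsion-free over $U(\mh)$. Dixmier's lemma \cite{D} says that a simple module over a $\C$-algebra of countable dimension has only scalar endomorphisms. Hence $\End_{\K_d}(P)=\C$, and the nonzero space $\Hom_{\K_d}(P,N)$ has dimension at most the length of $N$. The algebra $L$ acts on this space by composition. Let $V$ be a simple $L$-submodule of it. By Lemma \ref{jets}, $V$ is a simple $\gl_d$-module on which $T(u,r)$ acts as $ru^T$.

The evaluation map $P\ot V\to N$, $y\ot v\mapsto v(y)$, is $\K_d$-linear. Since $D(u,r)=x^r\big(D(u,0)+\tau(u,r)\big)$ on $N$, we have
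\[
D(u,r)\,v(y)=v\big(x^rD(u,0)y\big)+\big((ru^T)v\big)(x^ry).
\]
By \eqref{tensor}, evaluation is a homomorphism of admissible modules $\F(P,V)\to N$. It is nonzero, hence onto. Since $\End_{\K_d}(P)=\C$, a nonzero kernel would contain $P\ot v$ for some nonzero $v\in V$, which is absurd.
\end{proof}

\section{Simple $W_d$-modules finitely generated over $U(\mh)$}

In this section $M$ is a $W$-module generated over $U(\mh)$ by $v_1,\dots,v_n$. Define
\[
\mu_k:W^{\ot k}\to\End_\C(M),\qquad w_1\ot\dots\ot w_k\mapsto w_1\cdots w_k.
\]
Then $[w,\mu_k(q)]=\mu_k(w\cdot q)$, so $\ker\mu_k$ is stable under $W$.

\begin{lemma}\label{count}
The subspace $\ker\mu_3\subseteq W^{\ot3}$ is large.
\end{lemma}

\begin{proof}
Let $M_t$ be the span of the vectors $f(\p)v_i$ with $\deg f\le t$, so that $\dim M_t\le n(t+1)^d$. Put $|r|=\sum_i|r_i|$. Choose an integer $c\ge0$ such that $W(r)v_i\subseteq M_c$ for all $i$ and all $|r|\le2$. By \eqref{shift}, $W(r)M_t\subseteq M_{t+c}$ for these $r$. We claim that
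\begin{equation}\label{growth}
W(r)M_t\subseteq M_{t+c(|r|+1)}\qquad\text{for all }r\in\Z^d,\ t\ge0.
\end{equation}
If $|r|\ge3$, write $r=s+r'$ with $|s|=1$ and $|r'|=|r|-1$. Choose $u$ such that $(u|r')$ and $(u|r'-s)$ are nonzero. These are the only possible eigenvalues of the map $v\mapsto(u|r')v-(v|s)u$, so this map is invertible. By \eqref{bracket}, $W(r)=[D(u,s),W(r')]$, and \eqref{growth} follows by induction on $|r|$.

Now let $F\subset W^{\ot3}$ be finite. We may assume that each $q\in F$ lies in a single space $W(r)\ot W(r')\ot W(r'')$. For $m\ge1$, let $G_m\subset A^{\ot3}$ be spanned by
\[
x^a\ot x^b\ot x^{-a-b},\qquad a,b\in\{0,\dots,m\}^d.
\]
By \eqref{growth}, there is an integer $c'$, independent of $m$, such that $\mu_3(gq)v_i\in M_{c'm}$ for all $g\in G_m$, $q\in F$ and $i$. The conditions $\mu_3(gq)v_i=0$ thus amount to at most $n^2|F|(c'm+1)^d$ linear equations on $g$. Since $\dim G_m=(m+1)^{2d}$, they have a nonzero solution $g$ when $m$ is big enough.

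For $q\in F$, all terms of $gq$ have the same total weight $\rho=r+r'+r''$. So \eqref{shift} gives
\[
\mu_3(gq)f(\p)v_i=f(\p-\rho)\mu_3(gq)v_i=0
\]
for all $f$ and $i$. Hence $gF\subseteq\ker\mu_3$.
\end{proof}

We recall the cover of Billig and Futorny \cite{BF}. The tensor product $W\ot M$ of $W$-modules is admissible, with $A$ acting on the first factor. The map $\pi:W\ot M\to M$, $w\ot v\mapsto wv$, is a $W$-homomorphism. The subspace
\[
Y=\{y\in W\ot M\mid\pi(fy)=0\text{ for all }f\in A\}
\]
is stable under $A$. It is also stable under $W$, because $\pi(f(wy))=w\pi(fy)-\pi(w(f)y)$. The \emph{cover} of $M$ is the admissible module $\widehat M=(W\ot M)/Y$, and $\pi$ induces a $W$-homomorphism $\pi:\widehat M\to M$ with image $WM$. We write $w\boxtimes v$ for the class of $w\ot v$.

\begin{lemma}\label{cover}
If $M$ is simple and $WM\ne0$, then $\widehat M$ is finitely generated over $U(\mh)$.
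\end{lemma}

\begin{proof}
For $1\le i<j\le k$, consider the ideal of $A^{\ot k}$ generated by all $f_{(i)}-f_{(j)}$ with $f\in A$. Let $I_k$ be the product of these ideals, with $I_1=A$. Then $I_k$ is stable under $W$, and its zero set consists of the $k$-tuples with two equal entries. By Lemma \ref{count}, Proposition \ref{ideal} with $\mb=A$, and the Nullstellensatz, there is $m\ge1$ such that $I_3^mW^{\ot3}\subseteq\ker\mu_3$.

Put $Q_k=I_k^mW^{\ot k}$. It is stable under $W$ by \eqref{leibniz}, so the span $\mu_k(Q_k)M$ is a submodule of $M$. This submodule is $WM=M$ for $k=1$, and it is $0$ for $k=3$. As $M$ is simple, there is $k\in\{1,2\}$ with
\begin{equation}\label{threshold}
\mu_k(Q_k)M=M,\qquad\mu_{k+1}(Q_{k+1})=0.
\end{equation}

Fix $l\in\{1,\dots,d\}$ and expand
\[
\prod_{j=1}^k\big(t-(x_l)_{(j)}\big)^m=\sum_{s=0}^{km}t^s\chi_s,\qquad\chi_s\in A^{\ot k}.
\]
For $w\in W$ and $q\in Q_k$, the tensor $\sum_sx_l^sw\ot\chi_sq$ equals $w\ot q$ multiplied by $\prod_{j=2}^{k+1}\big((x_l)_{(1)}-(x_l)_{(j)}\big)^m$, so it lies in $Q_{k+1}$. Hence $\sum_s(x_l^sw)\,\mu_k(\chi_sq)v=0$ for all $v\in M$. This remains true when $w$ is replaced by $fw$ with $f\in A$. Therefore
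\[
\sum_{s=0}^{km}x_l^sw\boxtimes\mu_k(\chi_sq)v=0\qquad\text{in }\widehat M.
\]
The coefficients $\chi_0$ and $\chi_{km}$ are units of $A^{\ot k}$. So by \eqref{threshold}, the vectors $\mu_k(\chi_0q)v$ span $M$, and so do the vectors $\mu_k(\chi_{km}q)v$. It follows that, for every $r\in\Z^d$, both the first and the last of the subspaces
\[
W(r+se_l)\boxtimes M,\qquad s=0,1,\dots,km,
\]
lie in the sum of the remaining ones. Applying this repeatedly for each $l$, we get
\[
\widehat M=\sum_{r\in\{0,\dots,km-1\}^d}W(r)\boxtimes M.
\]
Finally, $f(\p)\big(D(u,r)\boxtimes v\big)=D(u,r)\boxtimes f(\p+r)v$. So each summand is generated over $U(\mh)$ by the finitely many elements $D(e_j,r)\boxtimes v_i$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a simple $W_d$-module that is finitely generated over $U(\mh)$. Then $M$ is a quotient of the $W_d$-module $\F(P,V)$, where $P$ is a simple $\K_d$-module, finitely generated and torsion-free over $U(\mh)$, and $V$ is a finite dimensional simple $\gl_d$-module.
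\end{theorem}

\begin{proof}
Suppose first that $WM\ne0$, so that $\pi:\widehat M\to M$ is onto. By Lemmas \ref{cover} and \ref{torsion}, the admissible module $\widehat M$ has a composition series $0=N_0\subset N_1\subset\dots\subset N_\ell=\widehat M$, whose factors are finitely generated over $U(\mh)$. Let $i$ be least with $\pi(N_i)\ne0$. Since $M$ is simple, $\pi$ induces a surjection $N_i/N_{i-1}\to M$. By Theorem \ref{admissible}, $N_i/N_{i-1}\cong\F(P,V)$ with $P$ and $V$ as required.

If $WM=0$, then $M$ is the trivial module $\C$. Let $P=\C[t_1,\dots,t_d]$, where $\p_i$ acts as multiplication by $t_i$ and $x^rf(t)=f(t-r)$. This $\K_d$-module is free of rank one over $U(\mh)$, so it is simple by Lemma \ref{torsion}. Let $V=\C$, with $\gl_d$ acting by the trace. Then \eqref{tensor} reads $D(u,r)f(t)=(u|t)f(t-r)$. So $f\mapsto f(0)$ is a $W$-homomorphism from $\F(P,V)$ onto $M$.
\end{proof}

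\end{document}
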